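\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ex}{\mathsf{ex}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\vis}{\mathsf{vis}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A minimal map with no zero-dimensional model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
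\maketitle

\begin{abstract}
We show that not every aperiodic continuous map of a compact metric space can be realized, with all its invariant measures, in dimension zero. More precisely, we construct a minimal noninvertible map of a one-dimensional compactum whose ergodic measures admit no bijection preserving isomorphism types with the ergodic measures of a zero-dimensional system.
\end{abstract}

\section{Introduction}

Consider a topological dynamical system $(X,T)$, that is, a compact metric space with a continuous self-map. Its invariant probability measures form a Choquet simplex $\CM_T(X)$, and the set $\ex\CM_T(X)$ of extreme points consists of the ergodic ones. Labeling each $\mu\in\CM_T(X)$ with the isomorphism class of $(X,\mu,T)$ gives the \emph{assignment} of the system. We call $(Y,S)$ a \emph{model} of $(X,T)$ if the two assignments are equivalent, which means that some affine homeomorphism of $\CM_T(X)$ onto $\CM_S(Y)$ sends every measure to an isomorphic one.

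Nearly all that is known about assignments has been proved on zero-dimensional spaces.\footnote{For example, an aperiodic zero-dimensional system, invertible or not, has a minimal model \cite{D06}, and a face of its simplex carries the full assignment of another zero-dimensional system \cite{D08}.} The identity map of an interval has no model on such a space, but this is due to its periodic points. One is thus led to the following problem:
\begin{itemize}
\item does every aperiodic topological dynamical system have a zero-dimensional model?
\end{itemize}
Downarowicz and Karpel, who work with arbitrary continuous maps, discuss realizability in dimension zero as a long-standing open question in their survey \cite{DK18}. They expect that every aperiodic system even shares an isomorphic extension with a zero-dimensional one, and ask this in \cite[Question 2.17(4)]{DK18}. For homeomorphisms, the problem is question $(*)$ of Downarowicz, Jin, Lusky and Qiao \cite{DJLQ}.

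There is a fair amount of positive evidence. A zero-dimensional model exists whenever the system has the small boundary property (see \cite{DK18}). This covers aperiodic homeomorphisms of finite-dimensional spaces \cite{K95}, and homeomorphisms of finite entropy with an infinite minimal factor \cite{L99}. A model also exists for every aperiodic homeomorphism whose ergodic measures form a $\sigma$-compact zero-dimensional set \cite{DJLQ}. Neither the simplex nor the entropy function can be an obstruction, because every system has a zero-dimensional extension preserving both \cite{DH12}. In the other direction, the small boundary property is necessary for suitable measure-isomorphic zero-dimensional \emph{extensions} to exist; see \cite[Section 5]{KS20} and \cite[Corollary 2.10]{EN24}. Those arguments start from a continuous map between the two spaces, which a model does not provide.

\smallskip
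In this paper we answer the problem in the negative (Theorem \ref{thm:main}). Our example is minimal and one-dimensional. It remains a counterexample if one asks only for a bijection between the ergodic measures, with no continuity at all, and if one allows a face of the simplex of $(Y,S)$ in place of the whole simplex. The map is not invertible and this is used in an essential way. We do not decide the version of the problem restricted to homeomorphisms.

One step of our proof resembles the method by which Downarowicz, Gutman and Huczek \cite{DGH14} obtained a restriction on assignments from rank. They wrote this isomorphism invariant as an increasing limit of approximate versions which refer to the topology of the space and are upper semicontinuous in the measure. We consider the choice between preimages of a point. The extent to which this choice is displayed by a given continuous function on a hypothetical model is upper semicontinuous in the measure. By Baire's theorem, a single function displays it well on an open set of measures. The example is built so that this coarse information determines the whole isomorphism. The isomorphisms then behave, on the open set, almost like a homeomorphism, and this is incompatible with the presence of arcs in $X$.\footnote{Several other ingredients have known ancestors. Hierarchies of random words are a standard way of controlling joinings; see for instance \cite{FRW11}. Our fair measures resemble the one-sided joinings of \cite{HR02}. Approximation in mean, uniformly over a compact set of measures, is the viewpoint of \cite{EN24}. The choice of the worst possible next letter in Lemma \ref{lem:bad} imitates an argument of Oakes on forecasting \cite{O85}, and the random spot checks are borrowed from probabilistic verification of proofs.}

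\section{Preliminaries}

Measure-preserving transformations are not assumed to be invertible. An isomorphism is a measure-preserving Borel bijection between sets of full measure which intertwines the transformations almost everywhere. We often write $\mu(f)$ for $\int f\,d\mu$. The marginals of a measure $J$ on $X\times Y$ are denoted by $J_X$ and $J_Y$.

A \emph{face} of $\CM_S(Y)$ is a compact convex subset $K$ with $\ex K\subset\ex\CM_S(Y)$. Almost all ergodic components of a member of $K$ then belong to $K$. Recall also that the ergodic measures form a $G_\delta$ subset of $\CM_S(Y)$.

\begin{defn}
A \emph{weak model} of $(X,T)$ consists of a topological dynamical system $(Y,S)$, a face $K$ of $\CM_S(Y)$, and a bijection $\beta:\ex K\to\ex\CM_T(X)$ such that $(Y,\nu,S)$ is isomorphic to $(X,\beta(\nu),T)$ for every $\nu\in\ex K$.
\end{defn}

No regularity of $\beta$ is required. Every model is a weak model.

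\begin{defn}
A function $f$ with values in $[-\infty,\infty]$ is \emph{upper semicontinuous} (u.s.c.) if all the sets $\{f\ge t\}$ are closed. It is of \emph{class LU} if it is the supremum of countably many u.s.c.\ functions.
\end{defn}

We will use the following case of Fan's minimax theorem \cite{F53}. Let $\CJ$ be a compact convex set of measures, and let $g$ range over a convex set of functions. If a real function $\Phi(J,g)$ is continuous and affine in $J\in\CJ$ and convex in $g$, then
\[
\inf_g\,\max_J\,\Phi(J,g)=\max_J\,\inf_g\,\Phi(J,g).
\]

\begin{lem}\label{lem:uniform}
Let $(X,T)$ and $(Y,S)$ be topological dynamical systems. Let $\CG$ be a Borel set of ergodic measures on $X\times Y$ with pairwise distinct marginals on $X$, each carried by the graph of a Borel map from $X$ to $Y$. Let $\delta>0$, and let $\CJ$ be a compact convex set of invariant measures whose ergodic decompositions give $\CG$ mass at least $1-\delta$. Then for every continuous $f:Y\to[0,1]$ there is a continuous $g:X\to[0,1]$ such that
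\[
\int|g(x)-f(y)|\,dJ<2\delta\quad\text{for all }J\in\CJ.
\]
\end{lem}

\begin{proof}
An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[15.2]{Ke95}. Hence the set $X'$ of points generic for $J_X$ for some $J\in\CG$ is Borel, and this $J$, which we denote by $J^x$, is a Borel function of $x\in X'$. Take a refining sequence of finite Borel partitions $\alpha_n$ of $X$ with diameters tending to zero, and put
\[
g_n(x)=\frac1{J^x(\alpha_n(x)\times Y)}\int_{\alpha_n(x)\times Y}f\,dJ^x,\qquad g_\infty=\limsup_n g_n,
\]
where $g_n(x)=0$ if $x\notin X'$ or the denominator vanishes. For $J\in\CG$ we have $J^x=J$ almost everywhere. By the martingale theorem, $g_\infty(x)=\mathbb E_J(f(y)\,|\,x)=f(y)$ holds $J$-almost everywhere. Therefore $\int|g_\infty(x)-f(y)|\,dJ\le\delta$ for all $J\in\CJ$.

For each $J\in\CJ$ separately, $g_\infty$ can be approximated in $L^1(J_X)$ by continuous functions with values in $[0,1]$. The minimax theorem completes the proof.
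\end{proof}

We will also need many words which disagree with all shifts of one another.

\begin{lem}\label{lem:code}
Let $q,C\in\Nat$ and $\delta>0$. For all large $n$ there is a list of $Cn$ words in $\{1,\dots,q\}^n$ such that:
\begin{enumerate}
\item[(a)] in each word, each symbol has frequency between $\frac{1-\delta}q$ and $\frac{1+\delta}q$;
\item[(b)] if $c,c'$ are entries of the list and $t\in\Int$, then $c_j=c'_{j+t}$ for at most $2n/q$ indices $j$ with $1\le j,\,j+t\le n$, unless $c$ and $c'$ are the same entry and $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw all symbols independently and uniformly. For fixed $c,c',t$ in (b), the pairs of compared places form a forest, so the events $c_j=c'_{j+t}$ are independent and have probability $1/q$. By Hoeffding's inequality each single requirement in (a) and (b) fails with probability exponentially small in $n$. There are $O(n^3)$ requirements.
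\end{proof}

\section{Construction of the system}\label{sec:construction}

Throughout the paper we put
\[
q_k=2^{k+5},\qquad \Sigma_k=\{1,\dots,q_k\}\quad(k\ge0),\qquad L_0=71,\qquad \eta=\frac1{20L_0}.
\]
Our alphabet is the compact disjoint union
\[
\Lambda=[0,1]\ \sqcup\ \bigl(\{0,1\}^\Nat\times\Sigma_0\bigr)\ \sqcup\ \{+,-\}\ \sqcup\ \{\circ\}.
\]
The elements of the four parts are called \emph{real letters}, \emph{digital letters}, \emph{coins} and the \emph{blank}. For $\omega\in\{0,1\}^\Nat$ let $\val(\omega)=\sum_{j\ge1}\omega_j2^{-j}$.

A \emph{$0$-block with label $s\in\Sigma_0$} is a word of length $L_0$ which begins with the two letters $\val(\omega)$, $(\omega,s)$ for some $\omega$, has coins at the positions $4$, $5$, $6$ and $6+2s$, and has blanks elsewhere. In a concatenation of $0$-blocks, three consecutive nonblank letters occur only at the positions $4,5,6$ of a block.

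The \emph{$k$-truncation} $W|_k$ of a word $W$ is obtained by replacing each real letter by one fixed symbol, and each digital letter $(\omega,s)$ by $(\omega_1\dots\omega_k,s)$. With the usual metrics on the parts of $\Lambda$, two concatenations of $0$-blocks with the same $k$-truncation are within $2^{-k}$ of each other, letter by letter.

Let $k\ge1$. Suppose that the $(k-1)$-blocks have been defined as words of length $L_{k-1}$, and that the sets $\CB_{k-1}(s)$ of those with label $s\in\Sigma_{k-1}$ are nonempty, compact and pairwise disjoint. Let $D_k$ be the finite set of $k$-truncations of $(k-1)$-blocks. Choose distinct words $H_k(s)$, $s\in\Sigma_k$, called \emph{headers}. Each of them is to be a concatenation of the same number $h_k$ of $(k-1)$-blocks, whose $k$-truncations exhaust $D_k$. Next, use Lemma \ref{lem:code} with $q=q_{k-1}$ and $\delta=2^{-k}$ to find $n_k$ such that
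\begin{equation}\label{eq:header}
h_k/n_k\le\eta2^{-k}<1/q_{k-1},
\end{equation}
and \emph{codewords} of length $n_k$ over $\Sigma_{k-1}$,
\[
c(s)\quad\text{and}\quad c(s,i,b)\qquad(s\in\Sigma_k,\ 1\le i\le n_k,\ b\in D_k),
\]
which together satisfy (a) and (b). By (b) they are all distinct.

\begin{defn}
A \emph{$k$-block with label $s\in\Sigma_k$} is a word
\[
H_k(s)\ V_1\dots V_{n_k}\ V_{n_k+1}\dots V_{2n_k},
\]
where the $V_j$ are $(k-1)$-blocks, the labels of $V_1,\dots,V_{n_k}$ spell $c(s)$, and the labels of $V_{n_k+1},\dots,V_{2n_k}$ spell $c(s,i,V_i|_k)$ for some $i\le n_k$. We call $i$ the \emph{index} of the block. The two groups of $n_k$ blocks following the header are called its \emph{halves}.
\end{defn}

Thus the second half reports a spot check of the first one. A half has length $r_k=n_kL_{k-1}$ and a $k$-block has length $L_k=(h_k+2n_k)L_{k-1}$. The sets $\CB_k(s)$ are again nonempty, compact and disjoint. The label and the index are continuous functions of the block, and the label is determined by the header.

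\begin{rem}\label{rem:modify}
Suppose that in a $k$-block we replace some $0$-blocks which lie in no header by $0$-blocks with the same $k$-truncations. Then we obtain a $k$-block, and the labels and indices of all its subblocks are unchanged. This follows by induction on the level $l\le k$ of the subblock, because the $k$-truncation determines the $l$-truncation.
\end{rem}

Let $Z=\varprojlim\Int/L_k\Int$, with Haar measure $m$, and let $Z_k=L_kZ$. Let $\Omega$ be the compact space of pairs $x=(z,w)$, where $z\in Z$ and $w=\dots w_{-2}w_{-1}w_0$ is a left-infinite sequence over $\Lambda$. The map $T:\Omega\to\Omega$ subtracts $1$ from $z$ and deletes the last letter of $w$. For a finite word $u$ of length $|u|$ we write $\pt u=(|u|,\,\dots{\circ}{\circ}{\circ}\,u)\in\Omega$. Finally, we define
\[
X_j=\overline{\{\pt u:\ u\text{ is a prefix of a block},\ |u|\ge j\}},\qquad X=\bigcap_{j\ge1}X_j.
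\]
The set $X$ is nonempty, compact and $T$-invariant. From now on $(X,T)$ denotes this system.

Let $x=(z,w)\in X$ and $z\equiv t \pmod{L_k}$, where $1\le t\le L_k$. Then $w$ is a concatenation of $k$-blocks followed by the first $t$ letters of a $k$-block. We call these the \emph{$k$-blocks of $x$}.

\begin{lem}\label{lem:minimal}
The system $(X,T)$ is minimal and aperiodic, and $X$ embeds in the product of a Cantor set and an interval.
\end{lem}

\begin{proof}
There are no periodic points, since $Z$ is a factor. Let $U\subset\Omega$ be an open set which meets $X$. There are $r$, and a prefix $u$ of some $k$-block $W$ with $|u|\ge L_r$, such that $U$ contains every $(z,w)$ for which $z\equiv|u|\pmod{L_r}$ and the last $r$ letters of $w$ are within $2^{-r}$ of those of $u$. Note that $k\ge r$. Any $x\in X$ contains a whole $(k+1)$-block, and its header contains a $k$-block with the same $(k+1)$-truncation as $W$. So $T^nx\in U$ for some $n\ge0$.

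Replacing all real letters by one symbol maps $X$ continuously into a zero-dimensional compactum. Every real letter of $x$, unless it is the last letter, is determined by the digital letter after it. So this map becomes injective if we also record the last letter when it is real, and $0$ when it is not.
\end{proof}

\section{Fair measures}

Let $E_l\subset Z$ be the clopen set of all $z$ congruent modulo $L_l$ to one of $1,\dots,h_lL_{l-1}$. Thus $z\in E_l$ says that the last letter lies in the header of its $l$-block. Put $G_k=Z\setminus\bigcup_{l>k}E_l$. By \eqref{eq:header},
\[
m(E_l)\le\eta2^{-l},\qquad m(G_k)\ge1-\eta2^{-k}.
\]
A block of $x$ is \emph{free} if it is contained in no header. The $k$-block containing the last letter is free if and only if $z\in G_k$.

Let $\xi(x)=\pm1$ if the last letter of $x$ is the coin $\pm$, and $\xi(x)=0$ otherwise. If $x\in X_1$ and $z\in Z_k$, $k\ge 1$, then $x$ ends with a whole $k$-block, whose index we denote by $\iota_k(x)$. By a \emph{test} we mean any of the following pairs $(\tau,r)$, where $\tau$ is a function on $X_1$:
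\[
\bigl(\mathbf 1_{G_0}(z)\,\xi(x),\ 1\bigr),\qquad
\Bigl(\mathbf 1_{G_k\cap Z_k}(z)\bigl(\mathbf 1_{\{\iota_k=i\}}(x)-\tfrac1{n_k}\bigr),\ r_k\Bigr)\quad(k\ge1,\ i\le n_k).
\]

\begin{defn}
Let $(Y,S)$ be a topological dynamical system. An invariant measure $J$ on $X\times Y$ is \emph{fair} if
\begin{equation}\label{eq:fair}
\int\tau(x)\,F(T^rx,S^ry)\,dJ=0
\end{equation}
for every test $(\tau,r)$ and every continuous (equivalently, every bounded Borel) function $F$. Taking $Y$ to be a point we obtain the notion of a fair measure on $X$. The set of ergodic fair measures on $X$ is denoted by $\CE$.
\end{defn}

In words: outside the headers, the coins and the indices are uniformly distributed given all that precedes them in both coordinates.

\begin{lem}\label{lem:closed}
The fair measures on $X\times Y$ form a compact convex set, which contains almost all ergodic components of its members. If $\mu\in\CE$, then the measure on the graph of any isomorphism between $(X,\mu,T)$ and a system $(Y,\nu,S)$ is fair.
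\end{lem}

\begin{proof}
Each $\tau$ is a continuous function multiplied by a bounded Borel function of $z$. The latter can be approximated in $L^1(m)$ by continuous functions, and every invariant measure projects to $m$. So the integral in \eqref{eq:fair} is continuous, as well as affine, in $J$.

We may multiply $F$ by the indicator of any invariant set. This shows that \eqref{eq:fair} passes to almost all ergodic components, simultaneously for all tests and a countable dense set of functions $F$. On the graph of an isomorphism $S^ry$ is a function of $T^rx$, which gives the last assertion.
\end{proof}

The next lemma says that a fair joining in which the coins can be roughly read from the second coordinate is the graph of an isomorphism. Note that the measure $\mu'$ in the statement is not assumed to be fair.

\begin{lem}\label{lem:rigid}
Let $J$ be an ergodic fair measure on $X\times Y$, and let $\theta$ be an isomorphism from $(Y,J_Y,S)$ onto $(X,\mu',T)$ for some $\mu'\in\CM_T(X)$. Suppose that
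\[
\int|\xi(x)-\psi(y)|\,dJ\le\eta
\]
for some Borel function $\psi:Y\to[-1,1]$. Then $x=\theta(y)$ for $J$-almost all $(x,y)$.
\end{lem}

\begin{proof}
Write $x'=(z',w')=\theta(y)$, and imagine $w'$ written below $w$. A \emph{conflict} is a position at which $w$ has a coin and $w'$ has a blank. We first show that conflicts are rare.

Whether a point of $X$ ends with a blank is determined by its image under $T$, and if it does, then the point itself is determined by that image. Let $A$ be the set of $y$ such that $x'$ ends with a blank. Since $\theta$ is an isomorphism, $\psi$ is almost surely a function of $x'$. Hence $\psi\mathbf 1_A$ is almost surely a function of $Tx'=\theta(Sy)$. By fairness $\int\mathbf 1_{G_0}(z)\xi(x)\psi(y)\mathbf 1_A(y)\,dJ=0$, and so
\[
J\{z\in G_0,\ \xi(x)\ne0,\ y\in A\}=\int\mathbf 1_{G_0}\mathbf 1_A\,\xi\,(\xi-\psi)\,dJ\le\eta.
\]
As $m(G_0)\ge1-\eta$, the last position is a conflict with probability at most $2\eta$.

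Below, proportions are frequencies along a $J$-typical pair of sequences. By the ergodic theorem they exist and do not depend on the pair. Call a $k$-block of $x$ \emph{matched} if $x'$ has a $k$-block at the same place with the same label. Call a half of a $k$-block of $x$ \emph{matched} if $x'$ has, at the same place, a half of a $k$-block spelling the same codeword. Let $u_k$ and $v_k$ be the proportions of unmatched $k$-blocks and of unmatched halves of $k$-blocks.

A $0$-block without conflicts is matched. Indeed, its coins at $4,5,6$ force $x'$ to have a $0$-block at the same place, and its fourth coin forces the labels to agree. Therefore $u_0\le2\eta L_0=\frac1{10}$.

Let $k\ge1$. A codeword determines the label and tells which half it belongs to. So a block with a matched half is matched, and $u_k\le v_k$. Now consider an unmatched half. If the $(k-1)$-blocks of $x$ and $x'$ are not aligned, none of its $(k-1)$-blocks is matched. If they are aligned, note that it meets at most two halves and at most one header of $k$-blocks of $x'$. By Lemma \ref{lem:code}(b) and \eqref{eq:header}, at most $4n_k/q_{k-1}+h_k\le5n_k/q_{k-1}$ of its $(k-1)$-blocks are then matched. Thus
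\[
u_{k-1}\ge\frac{2n_k}{h_k+2n_k}\Bigl(1-\frac5{q_{k-1}}\Bigr)v_k\ge\Bigl(1-\frac6{q_{k-1}}\Bigr)v_k.
\]
Since $\sum_{k\ge1}6/q_{k-1}<\frac12$, we obtain $v_k\le2u_0\le\frac15$ for all $k$. Consequently the second half is matched in at least $\frac35$ of the $k$-blocks, and at least $\frac12$ of the $k$-blocks are free and have a matched second half. In particular $z\equiv z'\pmod{L_k}$ for all $k$, so $z=z'$ almost surely.

Now we use the spot checks. Fix $k$. Let $C_i$ be the event that $z\in Z_k$ and that the subblocks $V_i$ of the last $k$-blocks of $x$ and of $x'$ have equal $k$-truncations. This event is determined by $(T^{r_k}x,S^{r_k}y)$. If $z\in Z_k$ and the last half of $x$ is matched, then $C_{\iota_k(x)}$ occurs. By fairness,
\[
\frac1{2L_k}\le\sum_{i=1}^{n_k}J\bigl(\{z\in G_k,\ \iota_k=i\}\cap C_i\bigr)=\frac1{n_k}\sum_{i=1}^{n_k}J\bigl(\{z\in G_k\}\cap C_i\bigr).
\]
So, among the $(k-1)$-blocks lying in first halves, at least $\frac12$ have the same $k$-truncation as the block of $x'$ below them. First halves cover at least $\frac13$ of all positions. Hence, for any $r$, with probability at least $\frac16(1-r/L_{k-1})$ the last $r$ letters of $x$ and $x'$ are within $2^{-k}$ of each other. Letting $k\to\infty$ and then $r\to\infty$ we get $J\{x=x'\}\ge\frac16$. The set $\{x=x'\}$ is forward invariant, so by ergodicity it has full measure.
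\end{proof}

The second property of fair measures reflects the fact that preimage sets in $X$ contain arcs. For $k\ge0$ define a continuous function $\zeta_k:\Omega\to[0,1]$ by $\zeta_k(x)=\dist(2^ka,2\Int)$ if $x$ ends with a real letter $a$, and $\zeta_k(x)=0$ otherwise. For $s,t\in[0,1]$ let
\[
\ell(s,t)=\min\bigl\{s+(t-\tfrac23)^+,\ 1-s+(\tfrac13-t)^+\bigr\}\in[0,1].
\]
This number is small when $s$ is close to a rounding of $t$ to $0$ or $1$.

\begin{rem}\label{rem:ivt}
Let $g,\zeta$ be continuous functions from an interval to $[0,1]$, and suppose that $\zeta$ takes both values $0$ and $1$. Then $\ell(g,\zeta)\ge\frac13$ at some point. Indeed, if $g$ takes the value $\frac12$, choose a point where it does. Otherwise $g>\frac12$ throughout or $g<\frac12$ throughout, and we choose a point where $\zeta=0$ or $\zeta=1$, respectively.
\end{rem}

\begin{lem}\label{lem:bad}
The set $\CE$ is nonempty. For every nonempty relatively open set $O\subset\CE$ there is $k$ with the following property: for every continuous $g:X\to[0,1]$ there is $\nu\in O$ with
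\[
\int\ell(g,\zeta_k)\,d\nu\ge\frac1{8L_0}.
\]
\end{lem}

\begin{proof}
Call a probability distribution on $\CB_k(s)$ a \emph{fair law} if the random block satisfies two conditions:
\begin{enumerate}
\item[(i)] at each position outside all its headers, the coins $+$ and $-$ have equal conditional probabilities given the preceding letters;
\item[(ii)] the index of each of its $l$-blocks ($1\le l\le k$) not contained in a header is uniformly distributed and independent of the letters preceding the second half of that $l$-block.
\end{enumerate}
We extend $g$ to a continuous function $\Omega\to[0,1]$.

\smallskip\noindent
\emph{Step 1: from laws to measures.} Suppose that we are given $k\ge0$, fair laws $\rho_s$ on $\CB_k(s)$ for all $s\in\Sigma_k$, and the function $g$. For $N>k$ we write a random $N$-block with label $1$ from left to right, by the following recursive rules.

To write an $l$-block with label $s$, where $l>k$, first copy $H_l(s)$. Then write $(l-1)$-blocks $V_1,\dots,V_{n_l}$ with the labels prescribed by $c(s)$. Then draw $i$ uniformly and independently of everything so far, and write $(l-1)$-blocks with the labels prescribed by $c(s,i,V_i|_l)$.

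To write a $k$-block with label $s$, draw a new independent sample from $\rho_s$ and copy it letter by letter, with one exception. Suppose that we reach a $0$-block of the sample lying in no header, which begins with $\val(\omega),(\omega,s')$. Let $u$ be the entire word written so far, and let $I$ be the closed interval of numbers having a binary expansion which starts with $\omega_1\dots\omega_k$. The function $a\mapsto\zeta_k(\pt{ua})$ takes the values $0$ and $1$ at the ends of $I$. By Remark \ref{rem:ivt} there is a smallest $a\in I$ such that
\begin{equation}\label{eq:loss}
\ell\bigl(g(\pt{ua}),\zeta_k(\pt{ua})\bigr)\ge\tfrac13.
\end{equation}
Let $\omega'$ be the lexicographically first expansion of $a$ which starts with $\omega_1\dots\omega_k$. We write $a,(\omega',s')$ in place of $\val(\omega),(\omega,s')$.

All these choices are Borel, and by Remark \ref{rem:modify} the result is an $N$-block. Its law is fair. For the indices of levels above $k$ this is clear. The coins and the other indices are those of the samples. What has been written before such a coin, or before the relevant second half, is a function of the draws preceding the current sample and of the letters of that sample up to the same place. So (i) and (ii) are inherited from the laws $\rho_s$.

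Let $\mu_N$ be the distribution of $\pt u$, where $u$ is the prefix of the random $N$-block whose length is chosen independently and uniformly from $\{1,\dots,L_N\}$. Let $\mu^*$ be a limit point of the sequence $\mu_N$. It is invariant, and it is carried by $X$ because $\mu_N(X_j)\ge1-j/L_N$.

We check that $\mu^*$ is fair. Take a test $(\tau,r)$, involving the set $G_l$ say. For $M>l$ let $\tau^M$ be the continuous function on $X_1$ obtained by replacing $G_l$ with the complement of $E_{l+1}\cup\dots\cup E_M$. Since the law of the $N$-block is fair, $\int\tau^N\cdot F\circ T^r\,d\mu_N=0$ for all $F\in C(\Omega)$ and $N>l$. Both $\mu_N(|\tau^N-\tau^M|)$, for $N\ge M$, and $\mu^*(|\tau-\tau^M|)$ are at most $\eta2^{-M}$. Letting $N\to\infty$ along the subsequence, and then $M\to\infty$, gives \eqref{eq:fair}.

The inequality \eqref{eq:loss} holds once in each $0$-block outside the headers. Therefore
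\begin{equation}\label{eq:big}
\int\ell(g,\zeta_k)\,d\mu^*\ge\frac{1-\eta}{3L_0}\ge\frac1{4L_0}.
\end{equation}
For $k=0$ fair laws exist: fix $\omega$ and toss the four coins independently. So fair measures exist, and $\CE\ne\emptyset$ by Lemma \ref{lem:closed}.

\smallskip\noindent
\emph{Step 2: from a measure to laws.} Fix $\mu\in O$ and let $k\ge1$. Condition $\mu$ on the event $z\in G_k\cap Z_k$. Let $p_s$ be the conditional probability that the last $k$-block has label $s$. The free $k$-blocks are exactly those in the halves of free $(k+1)$-blocks, so Lemma \ref{lem:code}(a) yields
\begin{equation}\label{eq:labels}
|q_kp_s-1|\le2^{-k-1}.
\end{equation}
Let $\rho_s$ be the law of the last $k$-block, conditioned in addition on its label being $s$. The label is determined by the header, which precedes all the coins and second halves mentioned in (i) and (ii). So, by invariance and fairness of $\mu$, each $\rho_s$ is a fair law. We apply Step 1 to these laws.

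\smallskip\noindent
\emph{Step 3: most components of $\mu^*$ are close to $\mu$.} Fix $f\in C(\Omega)$ with $|f|\le1$. Below, $o(1)$ denotes quantities which tend to $0$ as $k\to\infty$, uniformly in $g$, in $N$, and in the blocks and points involved. For a $k$-block $V$ let $\bar f(V)$ be the average of $f(\pt u)$ over the nonempty prefixes $u$ of $V$. If $x\in\Omega$ has $z\in Z_k$ and ends with a $k$-block having the same $k$-truncation as $V$, then by uniform continuity
\begin{equation}\label{eq:average}
\frac1{L_k}\sum_{j=0}^{L_k-1}f(T^jx)=\bar f(V)+o(1).
\end{equation}
Together with \eqref{eq:labels} and the estimate of $m(G_k)$, this gives
\[
\mu(f)=\frac1{q_k}\sum_{s\in\Sigma_k}\rho_s(\bar f)+o(1).
\]

In the random $N$-block consider a half of a $(k+1)$-block which lies in no header. Given all earlier draws, the $n_{k+1}$ samples used in this half are independent, and their labels form a codeword. By Lemma \ref{lem:code}(a), the average of $\bar f$ over these samples has conditional expectation $\mu(f)+o(1)$. Its conditional variance is at most $1/n_{k+1}=o(1)$. The headers of levels above $k$ occupy a proportion $o(1)$ of the $N$-block. So, writing $f^*=L_{k+1}^{-1}\sum_{j=0}^{L_{k+1}-1}f\circ T^j$ and using \eqref{eq:average}, we obtain
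\[
L_{k+1}\int_{\{z\in Z_{k+1}\}}|f^*-\mu(f)|\,d\mu_N=o(1).
\]
The same holds for $\mu^*$, since $Z_{k+1}$ is clopen. Every invariant measure $\nu$ satisfies
\[
\nu(f)-\mu(f)=L_{k+1}\int_{\{z\in Z_{k+1}\}}(f^*-\mu(f))\,d\nu.
\]
Hence, if $P$ is the ergodic decomposition of $\mu^*$, then $\int|\nu(f)-\mu(f)|\,dP(\nu)=o(1)$.

By Lemma \ref{lem:closed} we have $P(\CE)=1$, and $O$ contains a relative neighborhood of $\mu$ defined by finitely many functions $f$. So we can fix $k$ such that $P(O)\ge1-\frac1{8L_0}$ regardless of $g$. As $\ell\le1$, \eqref{eq:big} now implies $\int_O\nu(\ell(g,\zeta_k))\,dP(\nu)\ge\frac1{8L_0}$, and the lemma follows.
\end{proof}

\section{Models in dimension zero}

This section is devoted to the proof of our main result.

\begin{thm}\label{thm:main}
The system $(X,T)$ of Section \ref{sec:construction} is minimal, aperiodic and one-dimensional, and it has no zero-dimensional weak model. In particular, its assignment is not equivalent to the assignment of any zero-dimensional system, nor to the restriction of such an assignment to a face.
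\end{thm}

Fix a weak model $(Y,S,K,\beta)$ of $(X,T)$, for the moment of arbitrary dimension. For each $\nu\in\ex K$ choose an isomorphism $\theta_\nu$ from $(Y,\nu,S)$ onto $(X,\beta(\nu),T)$. Let $\CJ$ be the set of fair measures $J$ on $X\times Y$ with $J_Y\in K$. By Lemma \ref{lem:closed} it is compact and convex, and it contains almost all ergodic components of its members. The following approximate notion plays the part that $\eps$-rank plays in \cite{DGH14}.

\begin{defn}
Let $\psi:Y\to[-1,1]$ be continuous and put $e_\psi(J)=\int|\xi(x)-\psi(y)|\,dJ$. The \emph{$\psi$-visibility} of $\mu\in\CM_T(X)$ is
\[
\vis_\psi(\mu)=\sup\{1-e_\psi(J):\ J\in\CJ,\ J_X=\mu\},
\]
where $\sup\emptyset=-\infty$. The \emph{visibility} of $\mu$ is $\vis(\mu)=\sup_\psi\vis_\psi(\mu)$.
\end{defn}

\begin{lem}\label{lem:baire}
Each function $\vis_\psi$ is u.s.c., and $\vis$ is a function of class LU equal to $1$ on $\CE$. For every $\eps>0$ there is $\psi$ such that $\vis_\psi\ge1-\eps$ on a nonempty relatively open subset of $\CE$.
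\end{lem}

\begin{proof}
By compactness the supremum defining $\vis_\psi(\mu)$ is attained whenever it is finite. So $\{\vis_\psi\ge t\}$ is the image of the compact set $\{J\in\CJ:e_\psi(J)\le1-t\}$ under the map $J\mapsto J_X$, and hence is closed. In the definition of $\vis$ it suffices to use a uniformly dense sequence $\psi_1,\psi_2,\dots$, so $\vis$ is of class LU.

If $\mu=\beta(\nu)\in\CE$, the measure on the graph of $\theta_\nu$ belongs to $\CJ$ by Lemma \ref{lem:closed}. Approximating $\xi\circ\theta_\nu$ in $L^1(\nu)$ by continuous functions we get $\vis(\mu)=1$. Thus the closed sets $\{\vis_{\psi_j}\ge1-\eps\}$ cover $\CE$. Since $\CE$ is a nonempty $G_\delta$ subset of a compact metric space, Baire's theorem applies.
\end{proof}

We next show that, although nothing was assumed about the dependence of $\theta_\nu$ on $\nu$, the continuous functions on $X$ and on $Y$ approximate each other uniformly over an open set of measures.

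\begin{thm}\label{thm:key}
For every $\delta>0$ there are a set $\CJ_\delta\subset\CJ$ and a nonempty relatively open set $O\subset\CE$ such that:
\begin{enumerate}
\item[(1)] every $\mu\in O$ equals $J_X$ for some $J\in\CJ_\delta$;
\item[(2)] for every continuous $[0,1]$-valued function on one of the spaces $X$, $Y$ there is a continuous $[0,1]$-valued function on the other space whose distance from it in $L^1(J)$ is less than $2\delta$ for all $J\in\CJ_\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\psi$ and $O$ from Lemma \ref{lem:baire} with $\eps=\delta\eta$, and put
\[
\CJ_\delta=\{J\in\CJ:e_\psi(J)\le\delta\eta\},\qquad
\CG=\{J\in\CJ:J\text{ is ergodic},\ e_\psi(J)\le\eta\}.
\]
Then (1) holds, $\CJ_\delta$ is compact and convex, and $\CG$ is Borel. By Markov's inequality, the ergodic decomposition of any member of $\CJ_\delta$ gives $\CG$ mass at least $1-\delta$.

Let $J\in\CG$ and $\nu=J_Y$, so that $\nu\in\ex K$. By Lemma \ref{lem:rigid}, $J$ is the measure on the graph of $\theta_\nu$. In particular $J$ is determined by $\nu$, and $J_X=\beta(\nu)$. As $\beta$ is injective, $J$ is also determined by $J_X$. Hence Lemma \ref{lem:uniform} applies, both as stated and with $X$ and $Y$ interchanged. This gives (2).
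\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $Y$ is zero-dimensional. Apply Theorem \ref{thm:key} with $\delta=\frac1{32L_0}$, and let $k$ be the number provided for the set $O$ by Lemma \ref{lem:bad}. Let $f:Y\to[0,1]$ approximate $\zeta_k$ as in (2). Since $Y$ is zero-dimensional, there is a clopen set $U$ such that
\[
\{f\ge\tfrac23\}\subset U\subset\{f>\tfrac13\}.
\]
Its indicator is continuous, so there is $g:X\to[0,1]$ approximating $\mathbf 1_U$ as in (2). For all $x\in X$ and $y\in Y$ we have
\[
\ell\bigl(g(x),\zeta_k(x)\bigr)\le|g(x)-\mathbf 1_U(y)|+|\zeta_k(x)-f(y)|.
\]
To see this, use the first term of the minimum defining $\ell$ if $y\notin U$, and the second if $y\in U$. Integrating with respect to the measures in $\CJ_\delta$ and using (1), we obtain
\[
\int\ell(g,\zeta_k)\,d\mu<4\delta=\frac1{8L_0}\qquad\text{for all }\mu\in O.
\]
This contradicts Lemma \ref{lem:bad}.

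By Lemma \ref{lem:minimal} the system is minimal and aperiodic, and $\dim X\le1$. The dimension is not zero, since $(X,T)$ is a model of itself.
\end{proof}

\begin{rem}
Two systems with a common isomorphic extension are models of each other. So Theorem \ref{thm:main} gives a negative answer to \cite[Question 2.17(4)]{DK18}, in the setting of continuous maps adopted in that survey. It also follows that $(X,T)$ lacks the small boundary property, so Kulesza's theorem \cite{K95} does not extend to noninvertible maps, even minimal ones. The obstruction disappears in the natural extension. There every real letter is followed by its binary expansion, so the natural extension of $(X,T)$ is itself zero-dimensional.
\end{rem}

\section{Open Questions}

We have seen that for continuous maps the aperiodic assignments, and even the minimal ones, are not exhausted in dimension zero. The proof relies on the lack of invertibility in Lemma \ref{lem:rigid}, on the injectivity of $\beta$ in Theorem \ref{thm:key}, and on the freedom to choose real letters from whole intervals in Lemma \ref{lem:bad}. Each of these leaves a question.
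\begin{enumerate}
\item Does every aperiodic \emph{homeomorphism} have a zero-dimensional model? This is question $(*)$ of \cite{DJLQ}.
\item Is there an aperiodic system such that no zero-dimensional system has the same set of isomorphism types of ergodic measures, when multiplicities are disregarded?
\item Does every aperiodic continuous map of finite topological entropy have a zero-dimensional model?
\end{enumerate}

\end{document}
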